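\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}

\newcommand{\R}{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\title{Uniqueness and Multiplicity of Stationary Gas Flows\\ with Mixing at Junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We investigate stationary flows in passive pipeline networks which are supplied
with gases of different composition or temperature. Each pipe obeys the Weymouth
law, the pressure is continuous at junctions, and the squared sound speed of the
gas leaving a junction is the flux-weighted mean of the entering values. It has
been an open question whether supplies and demands determine the flow, as they do
for a single gas. We show that they do not, and give a network with seven nodes
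and three non-degenerate stationary states. Let $A$ be the ratio of the largest to
the smallest squared sound speed among the supplies, so that $A\approx 8$ for
hydrogen and methane. If no two cycles share a pipe, the state is unique for every
$A$. Every other graph has a subdivision with several states as soon as $A>3$, and
the value $3$ is sharp for two independent cycles. For $m\ge2$ independent cycles,
the critical value of $A$ lies between $1+1/(3m-4)$ and $1+4/(m-1)$. Hence any two
gases with different sound speeds give rise to multiple states on some network.
We also prove that it is NP-hard to decide whether a stationary state within given
flow and pressure bounds exists.
\end{abstract}

\section{Introduction}
The injection of hydrogen into natural gas pipelines calls for network models
which keep track of the gas composition. Capacity planning and the validation of
transport requests rely on stationary computations, and these presuppose that
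supplies and demands determine the flow. For a single gas in a passive network
this is a classical fact, because the flow minimises a strictly convex functional
\cite{Collins1978,Duffin1947}. Stationary states of more detailed pipe models for
a single gas are analysed in \cite{GugatEtAl2015,GugatSchultzWintergerst2018}.

For mixtures, the resistance of a pipe depends on the gas it carries, and this gas
depends on all flows further upstream. The convexity argument no longer applies.
{\sc Kazi}, {\sc Sundar}, {\sc Srinivasan}, and {\sc Zlotnik} \cite{Kazi2024}
obtain uniqueness for trees and for meshed networks with a single supply, and state
the case of general networks as an open problem. {\sc Ulke}, {\sc Schuster}, and
{\sc G\"ottlich} \cite{Ulke2024} prove existence for trees and for networks with
one cycle. They examine further cycles and the uniqueness question numerically.
Their existence theory has recently been extended to real gases
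\cite{Goettlich2026}. Properties of stationary mixing models, including uniqueness
in special situations, and their global optimisation are studied in
\cite{Boerner2025}. We claim no priority for uniqueness on trees or on a single
cycle. Multiple equilibria are known for laminar flows of two liquids
\cite{Geddes2010,Karst2013}. There they are caused by a nonlinear viscosity law or
by phase separation, neither of which is present in the gas model.

A related mixing rule appears in the treatment of junctions by {\sc Lang} and {\sc Mindt}
\cite{LangMindt2018} and by {\sc Mindt}, {\sc Lang}, and {\sc Domschke}
\cite{MindtLangDomschke2019}. These authors assign to all outgoing pipes the
flux-weighted mean of the incoming entropies. This makes the entropy flux a
conserved quantity at the junction, and local solvability of the Riemann problem
follows from the sign with which the mean reacts to a perturbation. In the
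stationary mixture model, the squared sound speed is averaged by the same rule, so
there is again a second conserved flux. We use a sign analysis of the difference of two arbitrary
states, and carry it through the whole network.

In this paper, we answer the uniqueness question in the negative and determine
where uniqueness survives. Let $A$ be the ratio of the extreme squared sound speeds
of the supplies and $m$ the number of independent cycles. We prove uniqueness for
all $A$ on cactus graphs, for $A\le3$ if $m=2$, and for $A<1+1/(3m-4)$ on general
graphs with $m\ge2$. No assumption on the flow directions is needed. The equality
cases of the underlying inequalities show how to build networks with several
states. It turns out that the class of cactus graphs is optimal up to subdivision,
that the number $3$ is optimal, and that the order $1/m$ is optimal. The exact
threshold for $m\ge3$ is not determined. Compressors and the dynamic stability of
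the states are not discussed.

The material is arranged in four further sections. Sect.~\ref{sec:model} describes
the model and shows that stationary states exist. Two states are compared in
Sect.~\ref{sec:comparison}, and the uniqueness theorems are derived in
Sect.~\ref{sec:unique}. Networks with several states and the consequences for
computational complexity are the subject of Sect.~\ref{sec:multiple}.

\section{Stationary Model for Gas Mixtures}\label{sec:model}
\subsection{Flow in a Pipe}
Let $G=(V,E)$ be a finite connected graph without loops, where parallel pipes are
allowed, and let $m=|E|-|V|+1$. We write $e=(u,v)$ for a pipe traversed from $u$
to $v$. Fluxes change their sign when the direction is reversed. The set of all
pipes at $v$, directed away from $v$, is denoted by $E_v$. We use
$x^\pm=\max\{\pm x,0\}$.

In a pipe of length $L$, diameter $\delta$, cross-sectional area $S$, and friction
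coefficient $\lambda$, the stationary Euler equations for small velocities read
\begin{equation}
\partial_x q=0,\qquad
\partial_x p=-\frac{\lambda\,q|q|}{2\delta S^2\rho},\qquad p=a\rho .
\end{equation}
Here, $q$ is the mass flow, $p$ the pressure, $\rho$ the density, and $a=RT$ the
squared isothermal sound speed. The value of $a$ is carried by the gas and is
constant along the pipe. For an isothermal mixture of ideal gases, $a$ is an affine
function of the mass fractions. For one polytropic gas in insulated pipes, it is a
multiple of the specific enthalpy. In both cases, $a$ is averaged with the mass
flows as weights when streams are mixed. Integration shows that $\pi=p^2$ drops by
$\beta a q|q|$ along the pipe, where $\beta=\lambda L/(\delta S^2)>0$.

\subsection{Coupling at Junctions}
We prescribe resistances $\beta_e>0$ and loads $b_v$, not all zero, with
$\sum_vb_v=0$. At a supply node, $b_v>0$, gas with $a=\alpha_v$ is injected. At a
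demand node, $b_v<0$, the local mixture is withdrawn. After rescaling the
resistances, we may assume
\[
\min\alpha_v=1,\qquad \max\alpha_v=A,
\]
and we call $A$ the {\it contrast}. With $a_v$ denoting the value of the gas which
leaves $v$, the network equations are
\begin{align}
\tag{M}\label{eq:M}
\sum_{e\in E_v}q_e&=b_v, && v\in V,\\
\tag{P}\label{eq:P}
\pi_u-\pi_v&=\beta_e\left(a_u(q_e^+)^2-a_v(q_e^-)^2\right), && e=(u,v),\\
\tag{C}\label{eq:C}
a_v\Big(b_v^++\sum_{e\in E_v}q_e^-\Big)&=\alpha_vb_v^++\sum_{e=(v,u)\in E_v}a_uq_e^-,
&& v\in V .
\end{align}
This is the mixture model of \cite{Kazi2024,Ulke2024} for passive networks.
Condition \eqref{eq:C} is the convex combination rule of
\cite{LangMindt2018,MindtLangDomschke2019}, applied to $a$ instead of the entropy.

\begin{definition}
A stationary state is a triple $(q,\pi,a)\in\R^E\times\R^V\times[1,A]^V$ which
satisfies \eqref{eq:M}, \eqref{eq:P}, and \eqref{eq:C}. States with the same $q$
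are identified.
\end{definition}

By \eqref{eq:P}, the pressure decreases strictly in the direction of the flow.
Hence {\it gas never flows around a cycle}. The flow thus decomposes into paths
from supplies to demands, and at most $B=\sum_vb_v^+$ passes through any node. By
induction along the flow, $q$ determines $a_v$ at every node through which gas
passes, as a convex combination of the supplied values. The other $a_v$ are
irrelevant. Therefore $q$ also determines $\pi$ up to a constant, which is fixed by
prescribing the pressure at one node. If this pressure is large enough, all $\pi_v$
are positive in every state.

The mixing rule has a conservative form. With the flux
$w_e=a_uq_e^+-a_vq_e^-$ for $e=(u,v)$, every state satisfies
\begin{equation}\label{eq:w}
\sum_{e\in E_v}w_e=\alpha_vb_v^+-a_vb_v^-,\qquad
\pi_u-\pi_v=\beta_e\,w_e|q_e| .
\end{equation}
Existence follows from a standard fixed point argument.

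\begin{theorem}\label{th:exist}
Every network has a stationary state.
\end{theorem}
\begin{proof}
For $a\in[1,A]^V$, let $q(a)$ minimise the strictly convex and coercive function
$\frac13\sum_{e=(u,v)}\beta_e(a_u(q_e^+)^3+a_v(q_e^-)^3)$ subject to \eqref{eq:M}.
The Lagrange multipliers $\pi$ satisfy \eqref{eq:P}, so the bound $B$ on the flow
through a node applies. The minimiser is bounded and unique, hence continuous in
$a$. With $q=q(a)$, set
\[
T(a)_v=a_v+\frac1B\Big(b_v^+(\alpha_v-a_v)+\sum_{e=(v,u)\in E_v}q_e^-(a_u-a_v)\Big).
\]
This is a convex combination of numbers in $[1,A]$. By Brouwer's theorem $T$ has a
fixed point, and the fixed point equation is \eqref{eq:C}.
\end{proof}

\section{Comparison of Two Stationary States}\label{sec:comparison}
Let $(q,\pi,a)$ and $(q',\pi',a')$ be states for the same data, and set
\[
d=q'-q,\qquad z=w'-w,\qquad \sigma=a'-a,\qquad \varphi=\pi'-\pi .
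\]
From \eqref{eq:M} and \eqref{eq:w} we get
\begin{equation}\label{eq:node}
\sum_{e\in E_v}d_e=0,\qquad \sum_{e\in E_v}z_e=-b_v^-\sigma_v .
\end{equation}
In particular, $d$ is a circulation and vanishes on every bridge of $G$. Exchanging
the two states changes the signs of $d,z,\sigma$, and $\varphi$. This is what we
mean below by {\it symmetry}.

\begin{lemma}\label{lem:pipe}
Let the pipe $(u,v)$ be directed such that $d\ge0$.
\begin{enumerate}[(i)]
\item If $z<d$, then either $q,q'>0$ and $\sigma_u<0$, or $q,q'<0$ and $\sigma_v>0$.
\item If $z>Ad$, then either $q,q'>0$ and $\sigma_u>0$, or $q,q'<0$ and $\sigma_v<0$.
\item If $\varphi_u\ge\varphi_v$, then $z\ge-Ad$. If $\varphi_u<\varphi_v$, or if
$\varphi_u=\varphi_v$ and $d>0$, then $z<-d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The definition of $w$ gives
\[
z=\begin{cases}
a_u'd+\sigma_uq&\text{if }0\le q\le q',\\
a_vd+\sigma_vq'&\text{if }q\le q'\le0,\\
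a_u'q'+a_v|q|&\text{if }q<0<q'.
\end{cases}
\]
In the third case, $d\le z\le Ad$ and $\varphi_u>\varphi_v$, so all statements hold.
In the first two cases, (i) and (ii) can be read off. To prove (iii) in these cases,
let $a,a'$ be the values at $u$ in the first case and at $v$ in the second one. With
$g=\sqrt a\,q$ and $g'=\sqrt{a'}\,q'$, we have
\[
\varphi_u-\varphi_v=\beta\,(g'|g'|-g|g|),\qquad
z+\sqrt{aa'}\,d=(\sqrt a+\sqrt{a'})(g'-g).
\]
Hence $z+\sqrt{aa'}\,d$ has the sign of $\varphi_u-\varphi_v$. Since
$1\le\sqrt{aa'}\le A$, only the case $\varphi_u=\varphi_v$, $d>0$ remains. Then
$z=-\sqrt{aa'}\,d<d$, which forces $a\ne a'$. Thus $\sqrt{aa'}>1$ and $z<-d$.
\end{proof}

These alternatives propagate along paths of the following kind.

\begin{definition}\label{def:chain}
A chain is a path or a cycle $u=v_0,v_1,\ldots,v_k=v$ whose pipes
$e_j=(v_{j-1},v_j)$ all carry the same value $d\ge0$, and for which $z_j=z_{e_j}$
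satisfies
\[
z_{j+1}-z_j=-c_j\sigma_{v_j}\quad\text{with some }c_j\ge0,\qquad 0<j<k .
\]
We call $u$ its tail and $v$ its head.
\end{definition}

\begin{lemma}\label{lem:chain}
Every chain has the following properties. Statements on the flow direction hold in
both states.
\begin{enumerate}[(a)]
\item If $z_j<d$, then either $\sigma_u<0$, $z_1\le\ldots\le z_j$, and gas flows along
the chain from $u$ to $v_j$, or $\sigma_v>0$, $z_k\le\ldots\le z_j$, and gas flows
along the chain from $v$ to $v_{j-1}$.
\item If $z_j>Ad$, then either $\sigma_u>0$, $z_1\ge\ldots\ge z_j$, and gas flows along
the chain from $u$ to $v_j$, or $\sigma_v<0$, $z_k\ge\ldots\ge z_j$, and gas flows
along the chain from $v$ to $v_{j-1}$.
\item If $\varphi_u\ge\varphi_v$, then $z_j\ge-Ad$ for some $j$. If
$\varphi_u<\varphi_v$, or if $\varphi_u=\varphi_v$ and $d>0$, then $z_j<-d$ for some $j$.
\end{enumerate}
\end{lemma}
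\begin{proof}
Let $z_j<d$, and suppose that the first alternative of Lemma~\ref{lem:pipe}(i) holds
for $e_j$. Then $\sigma_{v_{j-1}}<0$. If $j>1$, it follows that $z_{j-1}\le z_j<d$.
The second alternative is impossible for $e_{j-1}$, since it would require
$\sigma_{v_{j-1}}>0$. So the first one holds again, and we continue until we reach
$u$. If the second alternative holds for $e_j$, then $\sigma_{v_j}>0$. For $j<k$ this
gives $z_{j+1}\le z_j<d$, and we continue in the same way until we reach $v$. This
proves (a). Statement (b) follows likewise from Lemma~\ref{lem:pipe}(ii). For (c), we
write $\varphi_u-\varphi_v$ as a sum over the pipes and apply
Lemma~\ref{lem:pipe}(iii) to a summand of suitable sign.
\end{proof}

\section{Uniqueness of Stationary States}\label{sec:unique}
Throughout this section, we consider two states and show that $d=0$.

\subsection{Cactus Networks}
A connected graph is a {\it cactus} if no two of its cycles share a pipe.
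Equivalently, each of its blocks is a bridge or a cycle.

\begin{theorem}\label{th:cactus}
On a cactus, the stationary state is unique for all data.
\end{theorem}
\begin{proof}
The circulation $d$ is constant along each cycle. Fix a root node. For a block $K$,
let $v$ be its node closest to the root, and let $N_K$ be the sum of $z_e$ over the
pipes of $K$ in $E_v$. We claim that
\begin{equation}\label{eq:claim}
N_K=c\,\sigma_v\ \text{ with some }c\ge0,\qquad
N_K\ne0\ \text{ if $d\ne0$ on $K$}.
\end{equation}
We argue by induction towards the root. By \eqref{eq:node} and the claim for the
blocks behind $K$, at every node $x\ne v$ of $K$ the sum of $z_e$ over the pipes of
$K$ in $E_x$ equals $-c_x\sigma_x$ with $c_x\ge0$.

\medskip\noindent Case 1: $K$ is a bridge $(v,x)$.\\
Here $d=0$ and $N_K=z=c_x\sigma_x$. If $q\ge0$, then $z=q\sigma_v$. If $q<0$, then
$z=q\sigma_x$, so $(c_x-q)\sigma_x=0$ and $z=0$.

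\medskip\noindent Case 2: $K$ is a cycle.\\
Directed such that $d\ge0$, it is a chain from $v$ to $v$, and $N_K=z_1-z_k$. Gas
cannot flow around $K$. Hence Lemma~\ref{lem:chain}(a) with $j=k$ and $j=1$ yields
\begin{equation}\label{eq:ends}
\sigma_v\le0\ \Rightarrow\ z_k\ge d,\qquad\quad \sigma_v\ge0\ \Rightarrow\ z_1\ge d .
\end{equation}
If $d=0$, then \eqref{eq:ends} applies to both directions of $K$. We obtain $N_K\le0$
for $\sigma_v\le0$ and $N_K\ge0$ for $\sigma_v\ge0$. If $d>0$, then $z_j<-d$ for some
$j$ by Lemma~\ref{lem:chain}(c). By (a), either $\sigma_v<0$ and $z_1<0$, or
$\sigma_v>0$ and $z_k<0$. Together with \eqref{eq:ends}, this gives $\sigma_vN_K>0$.

\medskip
This proves \eqref{eq:claim}. At the root $v$, equation \eqref{eq:node} reads
$\sum_{K\ni v}N_K+b_v^-\sigma_v=0$. All terms are non-negative multiples of $\sigma_v$,
so all of them vanish. Thus $d=0$ on every cycle through the root. Since the root was
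arbitrary, $d=0$.
\end{proof}

The {\it core} of a network with $m\ge2$ is obtained by repeatedly deleting nodes of
degree one. The proof of \eqref{eq:claim} for a block uses only the blocks behind it,
so it applies to the deleted trees. Consequently, at each node $v$ of the core,
\begin{equation}\label{eq:core}
\sum_{e\in E_v,\ e\text{ in the core}}z_e=-c_v\sigma_v\quad\text{with some }c_v\ge0 .
\end{equation}
Nodes of degree at least three in the core are called {\it branch nodes}. They divide
the core into paths and cycles, on each of which $d$ is constant. We direct these
such that $d\ge0$. By \eqref{eq:core}, they are chains. For the rest of this section,
only these chains are considered.

\subsection{Networks with Parallel Lines}
\begin{theorem}\label{th:theta}
Let $A\le3$, and let the core consist of three or more internally disjoint paths
between two nodes $s$ and $t$. Then the stationary state is unique. In particular,
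it is unique whenever $m\le2$ and $A\le3$.
\end{theorem}
\begin{proof}
Suppose that $d\ne0$ and, without loss of generality, $\varphi_s\ge\varphi_t$. Let
$\mathcal R$ be the set of chains from $t$ to $s$ with $d>0$. We direct all other
chains from $s$ to $t$ and collect them in $\mathcal F$. Then
$D:=\sum_{\mathcal R}d=\sum_{\mathcal F}d>0$. Let $z^s$ and $z^t$ be the values of $z$
on the pipes of a chain next to $s$ and $t$, taken in the direction of the chain.
By \eqref{eq:core},
\begin{equation}\label{eq:st}
\sum_{\mathcal F}z^s-\sum_{\mathcal R}z^s=-c_s\sigma_s,\qquad
\sum_{\mathcal R}z^t-\sum_{\mathcal F}z^t=-c_t\sigma_t .
\end{equation}
By Lemma~\ref{lem:chain}(c) and (a), each chain in $\mathcal R$ satisfies
\begin{equation}\label{eq:alt}
\sigma_s>0\ \text{ and }\ z^s<-d,\qquad\text{or}\qquad
\sigma_t<0\ \text{ and }\ z^t<-d .
\end{equation}

\noindent Case 1: $\sigma_s>0>\sigma_t$.\\
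By Lemma~\ref{lem:chain}(a) and (b), we have $z_j\ge d$ on $\mathcal F$ and
$z_j\le Ad$ on $\mathcal R$. Using \eqref{eq:st} and \eqref{eq:alt}, we find
\[
2D\le\sum_{\mathcal F}(z^s+z^t)\le\sum_{\mathcal R}(z^s+z^t)<(A-1)D .
\]

\noindent Case 2: $\sigma_s>0$ and $\sigma_t\ge0$.\\
Now $z^s<-d$ on all of $\mathcal R$, so $\sum_{\mathcal F}z^s<-D$ by \eqref{eq:st}.
Hence some chain in $\mathcal F$ has $z^s<d$. By (a), gas flows along the whole of any
such chain from $t$ to $s$, and $z^t\le z^s$ holds on it. It follows that no chain
carries gas all the way from $s$ to $t$. Therefore (a) gives $z^t\ge d$ on
$\mathcal R$, and (b) gives $z^t\le Ad$ on $\mathcal F$. In particular,
$z^t-z^s\le(A-1)d$ on every chain in $\mathcal F$, whether $z^s<d$ or not. The second
equation in \eqref{eq:st} shows $\sum_{\mathcal F}z^t\ge D$, and so
\[
2D<\sum_{\mathcal F}(z^t-z^s)\le(A-1)D .
\]

The remaining case $\sigma_t<0$, $\sigma_s\le0$ turns into Case 2 if we exchange the
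two states and the names $s$ and $t$. In all cases $A>3$, a contradiction. Finally, a
graph with $m\le2$ is either a cactus or has a core of three paths between two nodes.
\end{proof}

\subsection{General Networks}
\begin{theorem}\label{th:general}
Let $m\ge2$ and $(3m-4)(A-1)<1$. Then the stationary state is unique.
\end{theorem}
\begin{proof}
Let $n$ be the number of chains. There are $n-m+1$ branch nodes, each of degree at
least three, so $n\le3m-3$. Suppose that the maximum $D$ of $d$ over all chains is
positive, and put
\[
\Theta=(n-1)(A-1)D .
\]
By assumption $\Theta<D$. We will show that $D\le\Theta$.

To the ends of a chain we assign the numbers $r=z_1-d$ at the tail and $r=d-z_k$ at
the head. Let $V_+$ and $V_-$ be the sets of branch nodes with $\sigma>0$ and
$\sigma<0$, respectively. By \eqref{eq:node} and \eqref{eq:core}, the sum of $r$ over
all ends at a node is non-positive on $V_+$ and non-negative on $V_-$.

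We call a chain a {\it feeder} of $x\in V_+$ if $x$ is its tail and $r<0$ there, or if
$x$ is its head and $r<-(A-1)d$ there. Apply Lemma~\ref{lem:chain}(a) with $j=1$ in
the first case, and (b) with $j=k$ in the second. In both cases the other end, called
the {\it origin}, lies in $V_+$, gas flows along the whole chain from the origin to
$x$, and $z_1\ge z_k$. The last inequality says that the two values of $r$ have a
non-negative sum. In particular, $r>0$ at the origin. We conclude:
\begin{itemize}
\item[$(\ast)$] If $S\subseteq V_+$ contains the origin of every feeder of its nodes,
then for each chain the sum of $r$ over its ends in $S$ is at least $-(A-1)d$.
\end{itemize}

\noindent{\bf Step 1.} We show that every pipe of every chain satisfies
\begin{equation}\label{eq:defect}
d-z_j\le\Theta .
\end{equation}
Let $z_j<d$ on a chain from $u$ to $v$. By symmetry, we may assume the second
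alternative of Lemma~\ref{lem:chain}(a). Thus $v\in V_+$ and $z_k\le z_j$. Let $S$
consist of $v$ and all nodes from which gas reaches $v$ along a sequence of feeders.
The sum of $r$ over all ends in $S$ is non-positive. The head of our chain contributes
at least $d-z_j$. If its tail $u$ lies in $S$, then $r\ge0$ there. Otherwise the chain
would be a feeder from $v$ to $u$, and gas would flow around a cycle. By $(\ast)$, each
of the other $n-1$ chains contributes at least $-(A-1)D$. This gives \eqref{eq:defect}.

\medskip\noindent{\bf Step 2.} Choose a chain with $d=D$, say from $u_*$ to $v_*$. If
$\varphi_{u_*}\le\varphi_{v_*}$, then Lemma~\ref{lem:chain}(c) and \eqref{eq:defect} give
$2D<\Theta$, and we are done. Otherwise, let $Z$ be the set of branch nodes with
$\varphi\ge\varphi_{u_*}$. Since $d$ is a circulation,
\begin{equation}\label{eq:sum}
\sum_{\text{ends in }V_+\cap Z}r\;-\sum_{\text{ends in }V_-\setminus Z}r
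\;+\sum_{\text{chains leaving }Z}2d\;-\sum_{\text{chains entering }Z}2d\;\le\;0 .
\end{equation}
Let $T$ be the total contribution of one chain, with tail $u$ and head $v$, to the
left-hand side. We show that $T\ge-(A-1)d$ in all cases.

If $u,v\in Z$, then either the chain is not a feeder, or both of its ends lie in
$V_+\cap Z$. The bound follows as for $(\ast)$. The case $u,v\notin Z$ follows by
symmetry.

If the chain enters $Z$, then $\varphi_u<\varphi_v$ and
\[
T={\bf 1}_{\{\sigma_v>0\}}(d-z_k)+{\bf 1}_{\{\sigma_u<0\}}(d-z_1)-2d .
\]
By Lemma~\ref{lem:chain}(c) and (a), one of the first two terms is present and at least
$2d$. If the other one is present too, then $\sigma_u<0<\sigma_v$, and (b) shows that it
is at least $-(A-1)d$.

If the chain leaves $Z$, then $\varphi_u>\varphi_v$ and
\[
T={\bf 1}_{\{\sigma_u>0\}}(z_1-d)+{\bf 1}_{\{\sigma_v<0\}}(z_k-d)+2d .
\]
Either $T\ge2d$, or one of the first two terms is negative. By symmetry, let this be the
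first one. Then (a) gives $\sigma_v>0$ and $z_1=\max_jz_j$. Thus $T=z_1+d$, which is at
least $-(A-1)d$ by (c), and at least $2d-\Theta$ by \eqref{eq:defect}.

The chosen chain leaves $Z$ and therefore contributes at least $2D-\Theta$. The other
chains together contribute at least $-\Theta$. Now \eqref{eq:sum} yields $D\le\Theta$.
\end{proof}

\section{Multiple Stationary States}\label{sec:multiple}
From now on only two gases are supplied, a {\it heavy} one with $\alpha=1$ and a
{\it light} one with $\alpha=A$.

\subsection{A Network with Seven Nodes}
We take $A=8$, the ratio of the rounded molar masses of methane and hydrogen. In the
network of Fig.~\ref{fig:seven}, node $H$ supplies $4$ units of heavy gas, $L_1$ and
$L_2$ each supply $18$ units of light gas, and $K_1$ and $K_2$ each withdraw $20$
units. The junctions $J_1$ and $J_2$ have no load. For $\{i,j\}=\{1,2\}$, the
resistances and the general solution of \eqref{eq:M} are as follows.
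\[
\begin{array}{c|cccc}
\text{pipe}&(J_i,K_i)&(L_i,K_i)&(L_i,J_j)&(H,J_i)\\ \hline
\beta&136&3&4&4\\
q&x_i&20-x_i&x_i-2&2+x_i-x_j
\end{array}
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,v/.style={circle,draw,inner sep=1pt,minimum size=7mm}]
\node[v] (H) at (0,0) {$H$};
\node[v] (J1) at (-3.4,0) {$J_1$};
\node[v] (J2) at (3.4,0) {$J_2$};
\node[v] (K1) at (-1.5,1.5) {$K_1$};
\node[v] (L1) at (1.5,1.5) {$L_1$};
\node[v] (K2) at (1.5,-1.5) {$K_2$};
\node[v] (L2) at (-1.5,-1.5) {$L_2$};
\draw[->] (H) -- node[above]{$3$} (J1);
\draw[->] (H) -- node[above]{$1$} (J2);
\draw[->] (J1) -- node[above left]{$4$} (K1);
\draw[->] (L1) -- node[above]{$16$} (K1);
\draw[->] (L1) -- node[above right]{$2$} (J2);
\draw[->] (J2) -- node[below right]{$3$} (K2);
\draw[->] (L2) -- node[below]{$17$} (K2);
\draw[->] (L2) -- node[below left]{$1$} (J1);
\end{tikzpicture}
\caption{Mass flows in one stationary state. Rotating the labels of the pipes by
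$180^\circ$ gives a second state for the same data.}
\label{fig:seven}
\end{figure}

\begin{theorem}\label{th:seven}
This network has exactly three stationary states in which all flows in the table are
non-negative. They are given by
\[
(x_1,x_2)=(4,3),\quad(3,4),\quad(\xi,\xi),\qquad
\xi=\frac{67+\sqrt{166697}}{137}\approx3.469 .
\]
They are non-degenerate, and hence persist under all sufficiently small changes of the
data and under $C^1$-small changes of the pipe laws.
\end{theorem}
\begin{proof}
The pipe $(J_i,K_i)$ carries $w=(2+x_i-x_j)+8(x_j-2)=x_i+7x_j-14$. All other pipes carry
pure gas. We compute $\pi_H-\pi_{K_i}$ once via $J_i$ and once via $J_j$ and $L_i$. A
potential $\pi$ exists if and only if, for $i=1,2$,
\begin{multline*}
4(2+x_i-x_j)^2+136\,x_i(x_i+7x_j-14)\\
=4(2+x_j-x_i)^2-32(x_i-2)^2+24(20-x_i)^2 .
\end{multline*}
After division by $8$, these equations read $f(x_1,x_2)=f(x_2,x_1)=0$ with
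\[
f(x,y)=18x^2+119xy-130x-4y-1184 .
\]
The list of solutions follows from the identities
\begin{align*}
f(x,y)-f(y,x)&=18(x-y)(x+y-7),\\
f(x,7-x)&=-101(x-3)(x-4),\\
f(x,x)&=137x^2-134x-1184 .
\end{align*}
All flows are strictly positive at the three solutions. The Jacobian determinant of
$(f(x,y),f(y,x))$ equals $1818$ at $(4,3)$ and $(3,4)$, and
$(36\xi-126)(274\xi-134)<0$ at $(\xi,\xi)$. The implicit function theorem gives the last
statement.
\end{proof}

As a direct check for the state in Fig.~\ref{fig:seven}, the values of $\pi_H-\pi_v$ at
$J_1,J_2,L_1,L_2,K_1,K_2$ are $36$, $4$, $-124$, $4$, $6020$, $6940$.

For a single gas, testing a given set of loads against flow and pressure bounds amounts
to one convex minimisation. With mixing, the situation is different.

\begin{theorem}\label{th:np}
For every $n\ge1$ there is a network with $7n$ nodes and at least $3^n$ stationary
states. For networks with rational data and $A=8$, it is NP-hard to decide whether a
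stationary state exists whose flows and squared pressures lie within given bounds.
\end{theorem}
\begin{proof}
Take copies of the above network, multiply the resistances of the $k$-th copy by
$\gamma_k>0$, and join its node $J_2$ to the node $J_1$ of the next copy by a pipe. The
joining pipes carry no flow and have no pressure drop. The states of the copies can
therefore be chosen independently, which proves the first statement.

Now impose the flow directions of Theorem~\ref{th:seven} as bounds. In the $k$-th copy,
\[
\pi_{J_2}-\pi_{J_1}=32\gamma_k(x_1-x_2)=32\gamma_k(\varepsilon_k-1),\qquad
\varepsilon_k\in\{0,1,2\}.
\]
By fixing $\pi$ at the first node $J_1$ and the last node $J_2$, at sufficiently large
integer values, we can thus prescribe $\sum_k\gamma_k\varepsilon_k$. Consider an instance
of the NP-complete subset sum problem \cite{GareyJohnson1979} with positive integers
$c_1,\ldots,c_n$ and target $\tau$. Let $M=1+\tau+2\sum_ic_i$, and use $2n$ copies with
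$\gamma_{2i-1}=c_i+5^iM$ and $\gamma_{2i}=5^iM$. Reducing modulo $M$ and comparing digits
in base $5$, we see that
\[
\sum_k\gamma_k\varepsilon_k=\tau+M\sum_i5^i
\]
holds if and only if $\varepsilon_{2i-1}+\varepsilon_{2i}=1$ for all $i$ and
$\sum_ic_i\varepsilon_{2i-1}=\tau$. All numbers have polynomial length.
\end{proof}

\subsection{Sharpness of the Uniqueness Results}
We now prescribe the differences $d$ and $\varphi$ and construct data for which they
occur. Subdividing a pipe means inserting nodes on it, which may carry loads. This does
not change $m$. The basic element is a path $u\leftarrow S_1\rightarrow K\leftarrow
S_2\rightarrow v$ with two supply nodes $S_1,S_2$ and a demand node $K$, where the arrows
show the flow. We call it a {\it link} from $u$ to $v$.

\begin{lemma}\label{lem:link}
Let values of $\pi$ and $\pi'$ at $u$ and $v$ and a number $d\ge0$ be given such that
$\varphi_u-\varphi_v$ and $d$ are both positive or both zero. Let $f_u>d$, $f_v>0$, and
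$\alpha_1,\alpha_2\in\{1,A\}$. Then there is a link, with $S_i$ supplying the gas
$\alpha_i$, on which the network equations hold for two states with these end pressures.
It delivers $f_u$ to $u$ and $f_v$ to $v$ in the first state, and $f_u-d$ and $f_v+d$ in
the second.
\end{lemma}
\begin{proof}
Let $d>0$. The resistances of the two outer pipes determine $\Delta=\pi_{S_1}-\pi_{S_2}$
and $\Delta'=\pi'_{S_1}-\pi'_{S_2}$. We choose them so small that $\Delta'>\Delta$. For
$X>d$, give $S_1$, $S_2$, $K$ the loads $f_u+X$, $f_v+X$, $-2X$. The inner pipes then
carry $X,X$ in the first state and $X+d,X-d$ in the second. Let $\beta_1,\beta_2$ be their
resistances, $c_i=\beta_i\alpha_iX^2$, and $\eta=d/X$. We need
\[
c_1-c_2=\Delta,\qquad(1+\eta)^2c_1-(1-\eta)^2c_2=\Delta' .
\]
The solution
\[
c_1=\frac{\Delta'-(1-\eta)^2\Delta}{4\eta},\qquad
c_2=\frac{\Delta'-(1+\eta)^2\Delta}{4\eta}
\]
is positive for large $X$. If $d=0$, then $\Delta'=\Delta$, and any $c_1,c_2>0$ with
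$c_1-c_2=\Delta$ will do.
\end{proof}

\begin{lemma}\label{lem:realise}
Let $G$ be directed, let $d\ge0$ be a circulation on $G$, and let $\varphi\in\R^V$. Let
$V_+$ and $V_-$ be disjoint sets of nodes, not both empty. Suppose that at each node $v$
of these sets two different pipes $\tau(v)$ and $\ell(v)$ are marked, which both enter
$v$ if $v\in V_+$ and both leave $v$ if $v\in V_-$. The pipes $\tau(v)$ are called taps.
Assume that
\begin{enumerate}[(1)]
\item the taps are pairwise different, and $0<2d_{\tau(v)}<(A-1)\,d_{\ell(v)}$,
\item on every pipe $e=(u,v)$ which is not a tap, $\varphi_u-\varphi_v$ and $d_e$ are both
positive or both zero.
\end{enumerate}
Then a subdivision of $G$ carries data with contrast $A$ and at least two stationary
states.
\end{lemma}
\begin{proof}
Set $\pi=0$ and $\pi'=\varphi$ on $V$. Constants can be added at the end. On each tap
$\tau(v)$ we insert a node $K_v$, and we call the pipe between $v$ and $K_v$ the
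{\it outlet} of $v$. All other pipes, including the remaining parts of the taps, will be
replaced by links with the given value of $d$.

We first fix what the links deliver. At $v\in V_\pm$, the link belonging to $\ell(v)$
delivers light gas. All other deliveries are heavy gas. Since $d$ is a circulation, each
$v\in V_\pm$ has at least one pipe besides $\tau(v)$ and $\ell(v)$. The link of one such
pipe delivers a large amount $Y$ to $v$ in the first state. All remaining deliveries in
the first state equal a fixed number $f>\max d$. The nodes in $V_\pm$ get no load, so
that their outlets carry away all gas delivered to them. The other nodes of $G$ and the
nodes $K_v$ withdraw all gas which arrives there. These amounts are the same in both
states, because $d$ is a circulation.

Let $v\in V_\pm$, $x=d_{\tau(v)}$, and $y=d_{\ell(v)}$. From the first state to the
second, the flow from $v$ to $K_v$ changes by $\mp x$, and the inflow of light gas at $v$
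changes by $\pm y$. Hence, on the outlet,
\[
q'-q=\mp x,\qquad w'-w=\mp x\pm(A-1)y .
\]
As $Y\to\infty$, both $q$ and $w$ equal $Y+O(1)$, and therefore
\[
q'w'-qw=\pm\big((A-1)y-2x\big)Y+O(1).
\]
By (1), we can fix $Y$ such that this has the sign $\pm$ for all $v\in V_\pm$. The
resistance $\beta$ of the outlet determines both pressures at $K_v$, and
\[
\varphi_{K_v}=\varphi_v-\beta\,(q'w'-qw)\ \longrightarrow\ \mp\infty
\qquad\text{as }\beta\to\infty .
\]
The remaining part of the tap is directed towards $K_v$ if $v\in V_+$, and away from $K_v$
if $v\in V_-$. For large $\beta$, the function $\varphi$ thus decreases strictly along it.
Together with (2), this shows that Lemma~\ref{lem:link} provides all links. We obtain two
stationary states, and they differ on the outlets.
\end{proof}

\begin{theorem}\label{th:noncactus}
Let $A>3$, and let $G$ be a connected graph which is not a cactus. Then a subdivision of
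$G$ carries data with contrast $A$ and at least two stationary states.
\end{theorem}
\begin{proof}
Some block of $G$ is neither a bridge nor a cycle. It contains a subgraph $\Gamma$ formed
by three internally disjoint paths $\Gamma_0,\Gamma_1,\Gamma_2$ between two nodes $s$ and
$t$. Direct $\Gamma_0$ from $s$ to $t$ with $d=2$, and direct $\Gamma_1$ and $\Gamma_2$
from $t$ to $s$ with $d=1$. Put $V_+=\{s\}$ and $V_-=\{t\}$. Let $\tau(s)$ and $\ell(s)$
be the last pipes of $\Gamma_1$ and $\Gamma_2$, and let $\tau(t)$ and $\ell(t)$ be the
first pipes of $\Gamma_2$ and $\Gamma_1$, respectively. Condition (1) of
Lemma~\ref{lem:realise} is then $2<A-1$. Each directed cycle of $\Gamma$ contains a tap.
Hence there is a function $\varphi$ on the nodes of $\Gamma$ which decreases strictly
along all other pipes of $\Gamma$.

We extend $\varphi$ to the remaining nodes of $G$ as a discrete harmonic function. On the
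pipes $(u,v)$ outside $\Gamma$ we set $d=\eta(\varphi_u-\varphi_v)$ with $\eta>0$, and
direct them such that $d\ge0$. This creates imbalances only at the nodes of $\Gamma$.
They are of order $\eta$ and add up to zero, so a change of order $\eta$ of $d$ on $\Gamma$
removes them. For small $\eta$, conditions (1) and (2) hold.
\end{proof}

Theorems~\ref{th:cactus} and~\ref{th:noncactus} give a complete classification for
$A>3$, and in particular for hydrogen and methane. A graph has unique stationary states
on all its subdivisions and for all data if and only if it is a cactus. For smaller
contrasts, the effects of several junctions can be multiplied.

\begin{theorem}\label{th:small}
Let $n\ge1$ and $A>2^{1+1/n}-1$. Then there is a network with $2n$ independent cycles,
contrast $A$, and at least two stationary states.
\end{theorem}
\begin{proof}
Put $\mu=2^{1/n}$, and consider the directed path
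\[
o,\ s_1,\ \ldots,\ s_n,\ t_n,\ \ldots,\ t_1,\ o' .
\]
Let $d=\mu^{j-1}$ on the pipes of the path which enter $s_j$ or leave $t_j$. We mark these
pipes as $\ell(s_j)$ and $\ell(t_j)$. Let $d=2$ on $(s_n,t_n)$. Add the $2n$ taps
$\tau(s_j)=(o',s_j)$ and $\tau(t_j)=(t_j,o)$ with $d=\mu^j-\mu^{j-1}$. Since
$\sum_{j=1}^n(\mu^j-\mu^{j-1})=1$, this defines a circulation. Take
$V_+=\{s_1,\ldots,s_n\}$, $V_-=\{t_1,\ldots,t_n\}$, and any $\varphi$ which decreases
strictly along the path. Then (2) holds, and (1) reduces to $2(\mu-1)<A-1$, which is our
assumption. Lemma~\ref{lem:realise} completes the proof.
\end{proof}

For example, methane and a blend with $20$ per cent hydrogen by volume have
$A\approx1.212>2^{8/7}-1$, so $14$ cycles suffice. The data produced by
Lemma~\ref{lem:realise} involve flows of very different sizes, and we do not claim that
they are typical of operating networks.

We finally collect the bounds on the critical contrast.

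\begin{theorem}
Let $A_m$ be the supremum of all $A$ such that every network with at most $m$ independent
cycles and contrast at most $A$ has a unique stationary state. Then $A_0=A_1=\infty$,
$A_2=3$, and
\[
1+\frac1{3m-4}\ \le\ A_m\ \le\ 2^{1+1/\lfloor m/2\rfloor}-1\ \le\ 1+\frac4{m-1},
\qquad m\ge2 .
\]
\end{theorem}
\begin{proof}
The lower bounds follow from Theorems~\ref{th:exist}, \ref{th:cactus}, \ref{th:theta},
and~\ref{th:general}. The upper bounds follow from Theorem~\ref{th:small} with
$n=\lfloor m/2\rfloor$, together with $2^{1/n}\le1+1/n$ and $2n\ge m-1$.
\end{proof}

\end{document}
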